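\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}

\begin{document}

\title[Consensus-based optimization in a sharp noise window]{Unconditional global convergence of consensus-based optimization in a sharp noise window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the original mean-field model of consensus-based optimization converges globally, with parameters independent of the initial distribution, when $d\ge2$ and $(d-2)\sigma^2<2\lambda<(d-1)\sigma^2$. For a given accuracy, one fixed weight parameter $\alpha$ brings every non-Dirac initial law close to the global minimizer and keeps it there for all later times. If $\alpha$ tends to infinity, however slowly, consensus forms exactly at the minimizer. Both ends of the window are sharp: with less noise the swarm can be trapped near any point, and with more noise it disperses.
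\end{abstract}

\maketitle

\section{Introduction}

A global optimization method should find the minimizer wherever it is started. For simulated annealing with a slow enough cooling schedule this is a classical theorem \cite{HKS}. Agent-based methods face an additional obstacle, known as \emph{premature convergence}. Their exploration is driven by the disagreement between the agents, and the agents may come to agree before they have found anything.

Consensus-based optimization (CBO) was introduced by Pinnau, Totzeck, Tse and Martin \cite{PTTM}. In the form analyzed by Carrillo, Choi, Totzeck and Tse \cite{CCTT}, it seeks the minimizer $x_*$ of a cost function $f\colon\R^d\to\R$ with $N$ agents obeying
\begin{equation}\label{eq:particle}
dX^i_t=-\lambda(X^i_t-m^N_t)\,dt+\sigma|X^i_t-m^N_t|\,dW^i_t,\qquad
m^N_t=\frac{\sum_jX^j_t\,e^{-\alpha f(X^j_t)}}{\sum_je^{-\alpha f(X^j_t)}},
\end{equation}
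where $\lambda,\sigma,\alpha>0$. The limit $N\to\infty$, justified in \cite{HQ,GHV}, is the nonlinear process
\begin{equation}\label{eq:mf}
dX_t=-\lambda(X_t-m_t)\,dt+\sigma|X_t-m_t|\,dW_t,\qquad
m_t=\frac{\int x\,w_t\,d\rho_t}{\int w_t\,d\rho_t},
\end{equation}
with $\rho_t=\mathrm{law}(X_t)$ and $w_t=e^{-\alpha f}$. We also allow a schedule $\alpha=\alpha(t)$. The law solves
\[
\partial_t\rho_t=\lambda\nabla\cdot\big((x-m_t)\rho_t\big)+\tfrac{\sigma^2}{2}\Delta\big(|x-m_t|^2\rho_t\big).
\]
Every Dirac mass is stationary, so the model has a continuum of wrong answers at which it might stop.

In \cite{CCTT}, consensus near $x_*$ is obtained under conditions that tie the parameters to the initial law. Fornasier, Klock and Riedl \cite{FKR} showed for $2\lambda>d\sigma^2$ and $x_*\in\operatorname{supp}\rho_0$ that any accuracy is reached at some finite time, provided that $\alpha$ is large in terms of $\rho_0$. The positivity results of Fornasier and Sun \cite{FS} and of Sun \cite{Sun} remove the support condition, but $\alpha$ still depends on $\rho_0$. Convergence over an infinite horizon, beyond well-prepared data, is described as unresolved in \cite{FHKM}. It has been proved for modified models in which the noise does not vanish \cite{HKSun,BDP,FHKM}.

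We show that no modification is needed if the noise is stronger than in the existing theory. The relevant parameter is
\[
\kappa:=\frac{2\lambda}{\sigma^2}-(d-2).
\]
The usual condition $2\lambda>d\sigma^2$ reads $\kappa>2$. We work in the window
\begin{equation}\label{eq:window}
0<\kappa<1,\qquad\text{that is,}\qquad (d-2)\sigma^2<2\lambda<(d-1)\sigma^2 .
\end{equation}
Our main result, Theorem~\ref{thm:main}, concerns continuous cost functions with a unique minimizer and power growth at infinity. Given $\ve>0$ and $0<q<\kappa$, there is an $\alpha_0$ such that
\[
\limsup_{t\to\infty}\Big(|m_t-x_*|+\big(\E|X_t-x_*|^q\big)^{1/q}\Big)\le\ve
\]
for all $\alpha\ge\alpha_0$ and all non-Dirac initial laws with a finite $q$-th moment. \emph{The same parameters work for every such initial law, however far from $x_*$ and however concentrated it is.} We know of no earlier result of this kind for \eqref{eq:mf}. It follows that every schedule $\alpha(t)\to\infty$ gives $\rho_t\to\delta_{x_*}$. If $f-\min f$ is comparable to $|x-x_*|^p$, the error decays exponentially to the level $\alpha^{-1/p}$, after a delay that is logarithmic in the initial spread (Theorem~\ref{thm:rate}). Section~\ref{sec:sharp} shows that the conclusion fails for $\kappa>1$ and for $\kappa\le0$.

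The window has a simple heuristic explanation. If $m$ is frozen, then $\log|X_t-m|$ is a Brownian motion with drift $-\kappa\sigma^2/2$. For $\kappa>0$ a cluster of width $\ell$ contracts, but a fraction of order $\ell^\kappa$ of it first travels to unit distance. The agents that pass near $x_*$ displace $m$ by about $\ell^\kappa$. For $\kappa<1$ this is much larger than $\ell$, so a cluster in the wrong place is heated up by its own outliers.

The difficulty is that $m_t$ moves, and its motion could cancel this effect. The variance is of no help, because in the window it grows exponentially. Our main device is to measure the swarm from an \emph{anticipating center} $\zeta_t$, which is an exponential average of the future values of $m$. For one particular averaging rate, $|x-\zeta_t|$ is a strict subsolution, whatever $m$ does. We combine this with Hopf barriers \cite[Chapter~3]{GT} and with variants of the quantitative Laplace principle and the mass lower bound of \cite{FKR}. Small powers of the norm are classical Lyapunov functions for multiplicative noise \cite{Khas}; see \cite{GHN} for stability of CBO beyond the mean-square regime.

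Section~\ref{sec:moments} contains the moment estimates, and Section~\ref{sec:large} proves the convergence theorems. Section~\ref{sec:sharp} treats the other noise regimes and the particle system.

\section{Moment Estimates for the Mean-field Equation}\label{sec:moments}

Throughout, $d\ge2$ and $f$ satisfies the following assumption.

\begin{assumption}\label{ass}
The function $f$ is continuous and has a unique global minimizer $x_*$. There are $p,a,A>0$ and $M\ge0$ such that
\[
a|x-x_*|^p\le f(x)-f(x_*)\le A|x-x_*|^p\qquad\text{for }|x-x_*|\ge M .
\]
\end{assumption}

This covers the cost functions of quadratic growth in \cite{CCTT}. It holds with $M=0$ for the Rastrigin function, and for the Ackley function once it is made to grow linearly outside a ball.

A \emph{solution} is a pair $(X,m)$ satisfying \eqref{eq:mf}, with $X_0$ independent of $W$ and $m$ deterministic, measurable and locally bounded. Suppose that $\alpha$ is constant, that $\rho_0$ has a finite second moment, and that for some $L,s\ge0$
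\begin{equation}\label{eq:lip}
|f(x)-f(y)|\le L(1+|x|+|y|)^s|x-y|\qquad\text{for all }x,y.
\end{equation}
Then there is a unique solution with continuous $m$ \cite[Theorem~2.3]{GHV}. Restarting gives solutions for piecewise constant schedules. Our results apply to every solution.

In all lemmas and proofs we translate and rescale time so that
\[
x_*=0,\qquad f(0)=0,\qquad \sigma^2=2,\qquad\lambda=\kappa+d-2.
\]
The generator is then $L_m=|x-m|^2\Delta-\lambda(x-m)\cdot\nabla$, and $L_0|y|^q=q(q-\kappa)|y|^q$. For $R>0$, the pair $(X/R,m/R)$ solves \eqref{eq:mf} with the weights $w_t(R\,\cdot)$.

We write $\|Z\|_q=(\E|Z|^q)^{1/q}$, $B_r(z)$ for open balls, and $B_r=B_r(0)$. Differential inequalities are meant in integrated form. The coefficients of \eqref{eq:mf} grow linearly, so conditionally on $X_0$ all moments are finite, and we may take expectations in It\^o's formula. The positive constants $c$ and $C$ may change from line to line and never depend on the solution.

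\subsection{Confinement}

\begin{lemma}\label{lem:confine}
Let $0<q<\kappa$ and $q\le2$. There are $\gamma_0,C,H_0>0$ such that $V(y)=(\ell^2+|y|^2)^{q/2}$ satisfies
\begin{equation}\label{eq:V}
|y-u|^2\Delta V+(\beta-\lambda y)\cdot\nabla V\le-\gamma_0V+C\ell^q
\end{equation}
whenever $\ell>0$, $|u|\le\ell$ and $|\beta|\le\lambda\ell$. If $|m_t|\le\ell$ on $[t_0,t_1]$, then on this interval
\begin{equation}\label{eq:confine}
\E|X_t|^q\le e^{-\gamma_0(t-t_0)}\E|X_{t_0}|^q+H_0\ell^q .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. The left side of \eqref{eq:V} is locally bounded and equals $(q(q-\kappa)+o(1))V$ as $|y|\to\infty$, uniformly in $u$ and $\beta$. Hence \eqref{eq:V} holds with $\gamma_0=q(\kappa-q)/2$. For \eqref{eq:confine}, take $u=m_t$ and $\beta=\lambda m_t$, and use $|y|^q\le V\le|y|^q+\ell^q$.
\end{proof}

\subsection{The anticipating center}

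Let $2-d<q\le2$ with $q\ne0$, and set $\nu=2(q+d-2)-\lambda$. Given a terminal time $\tau$ and a point $v$, define
\begin{equation}\label{eq:center}
\zeta_t=e^{-\nu(\tau-t)}v+\nu\int_t^\tau e^{-\nu(s-t)}m_s\,ds,\qquad Y_t=X_t-\zeta_t,\qquad u_t=m_t-\zeta_t
\end{equation}
for $t\le\tau$. Then $\zeta_\tau=v$ and $\dot\zeta=-\nu u$. Since $m$ is deterministic, looking into the future is harmless: $Y$ is a diffusion with generator
\[
\A=|y-u|^2\Delta+\big((\lambda+\nu)u-\lambda y\big)\cdot\nabla .
\]
The rate $\nu$ is chosen to cancel the terms that are linear in $u$.

\begin{lemma}\label{lem:key}
Let $\ell>0$ and $Q=\ell^2+|y|^2$. Then for all $y$ and $u$,
\[
\frac1q\,\A Q^{q/2}\ge Q^{q/2-1}\Big((q-\kappa)|y|^2+(q+d-2)|u|^2\Big).
\]
\end{lemma}

\begin{proof}
We have $\nabla Q^{q/2}=qQ^{q/2-1}y$ and $\Delta Q^{q/2}=qQ^{q/2-1}(d+(q-2)|y|^2/Q)$. The last bracket is at least $q+d-2$. The left side is therefore at least $Q^{q/2-1}$ times
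\[
(q+d-2)|y-u|^2+2(q+d-2)\,u\cdot y-\lambda|y|^2=(q-\kappa)|y|^2+(q+d-2)|u|^2 .\qedhere
\]
\end{proof}

In the rest of this section and in Section~\ref{sec:large}, we assume \eqref{eq:window} and use the center \eqref{eq:center} for the exponent $1$, that is, with $\nu=d-\kappa>0$. Then $\zeta_t$ is a convex combination of $v$ and of values of $m$.

For a radius $\Gamma\ge1$, define the \emph{spread} $S$ by
\[
F_t(v)=\E\frac{|X_t-v|}{1+|X_t|^2},\qquad S(t)=\min_{|v|\le\Gamma}F_t(v).
\]
The function $F_t(v)$ is continuous in $t$ and $1$-Lipschitz in $v$. We have $S(t)\le1/2$, and $S(t)>0$ if $\rho_t$ is not a Dirac mass.

We call $\Phi$ a \emph{gauge} if it is positive and $C^2$ on $\R^d\setminus\{0\}$, equals $|y|$ on some ball $B_b$, and equals $1/|y|$ for large $|y|$. Every gauge is comparable to $|y|/(1+|y|^2)$, so
\begin{equation}\label{eq:compare}
cF_t(v)\le\E\Phi(X_t-v)\le CF_t(v)\qquad\text{for }|v|\le\Gamma .
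\end{equation}

\begin{lemma}\label{lem:gauge}
Let $\Phi$ be a gauge, $|v|\le\Gamma$, and $|m_t|\le\Gamma$ on $[t_0,\tau]$. Then on this interval
\begin{equation}\label{eq:gauge}
\frac d{dt}\E\Phi(Y)\ge c\,\E\big[|Y|+|u|\,;\,|Y|<b\big]+\E\big[L_0\Phi(Y)-C|u|\Phi(Y)\,;\,|Y|\ge b\big],
\end{equation}
with constants depending on $d,\kappa,\Gamma,\Phi$ and $b$. Moreover,
\begin{equation}\label{eq:decay}
S(\tau)\ge c\,e^{-C(\tau-t_0)}S(t_0).
\end{equation}
\end{lemma}

\begin{proof}
Note that $|u|\le2\Gamma$. For $|y|\ge b$ we have $|\nabla\Phi|+(1+|y|)|\Delta\Phi|\le C\Phi$, and hence
\[
\A\Phi=L_0\Phi+(|u|^2-2u\cdot y)\Delta\Phi+(\lambda+\nu)u\cdot\nabla\Phi\ge L_0\Phi-C|u|\Phi .
\]
For $0<|y|<b$,
\[
\A\Phi=(1-\kappa)|y|+(d-1)\frac{|u|^2}{|y|}\ge c(|y|+|u|).
\]
To handle the origin, take $\chi\in C_c^\infty(B_b)$ with $\chi=1$ on $B_{b/2}$, and apply It\^o's formula to $\Phi_\ell=\Phi+\chi\cdot(Q^{1/2}-|y|)$. Outside $B_{b/2}$, $\A\Phi_\ell\to\A\Phi$ uniformly as $\ell\to0$. Inside, Lemma~\ref{lem:key} gives $\A\Phi_\ell\ge c(|y|^2+|u|^2)Q^{-1/2}\ge0$. The limit of this lower bound is at least $c(|y|+|u|)$, also at $y=0$. Fatou's lemma yields \eqref{eq:gauge}.

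Since $|L_0\Phi|\le C\Phi$ for $|y|\ge b$, the right side of \eqref{eq:gauge} is at least $-C\,\E\Phi(Y)$. Choosing $v$ with $F_\tau(v)=S(\tau)$ and using \eqref{eq:compare}, we obtain \eqref{eq:decay}.
\end{proof}

As $\Gamma$ is arbitrary, \eqref{eq:decay} shows that a non-Dirac law cannot become a Dirac mass in finite time.

\section{Large Time Behavior and Global Convergence}\label{sec:large}

The two main results are as follows.

\begin{theorem}\label{thm:main}
Let $f$ satisfy Assumption~\ref{ass}, let \eqref{eq:window} hold, and let $0<q<\kappa$. For every $\ve>0$ there is an $\alpha_0$, depending only on $\ve,f,d,\kappa$ and $q$, with the following property. If $\alpha(t)\ge\alpha_0$ for all large $t$, then every solution whose initial law has a finite $q$-th moment and is not a Dirac mass satisfies
\[
\limsup_{t\to\infty}\big(|m_t-x_*|+\|X_t-x_*\|_q\big)\le\ve .
\]
In particular, if $\alpha(t)\to\infty$, then $m_t\to x_*$ and $\|X_t-x_*\|_q\to0$.
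\end{theorem}

\begin{theorem}\label{thm:rate}
Suppose in addition that $M=0$ in Assumption~\ref{ass} and that $\alpha(t)$ is nondecreasing, for instance constant. Let $R\ge\max\{\|X_0-x_*\|_q,\alpha(0)^{-1/p}\}$, let $Z,Z'$ be independent copies of $(X_0-x_*)/R$, and put
\[
s_0=\E\frac{|Z-Z'|}{(1+|Z|^2)(1+|Z'|^2)}\in(0,1].
\]
There are $C,\gamma>0$, depending only on $d,\lambda,\sigma,q,p,a$ and $A$, such that with $t_*=C\log(2/s_0)$,
\[
|m_{t_*+t}-x_*|+\|X_{t_*+t}-x_*\|_q\le C\big(\alpha(\gamma t)^{-1/p}+R\,e^{-\gamma t}\big)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{remark}
There is no largeness condition on $\alpha$ in Theorem~\ref{thm:rate}, and the rate $\gamma$ does not depend on $\alpha$. The schedule $\alpha(t)=e^{\lfloor t\rfloor}$ gives exponential convergence to $x_*$ itself.
\end{remark}

Both theorems follow by iterating Proposition~\ref{prop:round}, which halves the distance of the swarm from $x_*$. To prepare for it, we show that a spread-out swarm sends mass to $x_*$, and that a concentrated swarm away from $x_*$ spreads out before it can move far.

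\subsection{Transport of mass}

The cost function enters only through the following class of weights. For $0<2r\le\vr$ and $\eta>0$, we write $w\in\W(r,\vr,\eta)$ if $w>0$ and
\[
(1+|x|^2)\,w(x)\le\eta\,w(x')\qquad\text{whenever }|x|\ge\vr\text{ and }|x'|\le r .
\]

\begin{lemma}\label{lem:laplace}
If $w_t\in\W(r,\vr,\eta)$ and $|m_t|\ge\vr$, then
\[
\rho_t(B_r)\le\frac{2\eta}{\vr}\min\Big\{\frac12,\,F_t(m_t)\Big\}.
\]
\end{lemma}

\begin{proof}
Put $g(x)=(x-m_t)\cdot m_t/|m_t|$. The definition of $m_t$ gives $\int g_-w_t\,d\rho_t=\int g_+w_t\,d\rho_t$. On $B_r$ we have $g_-\ge\vr/2$. Where $g>0$ we have $|x|>\vr$ and $g\le\min\{|x|,|x-m_t|\}$. Therefore
\[
\frac\vr2\,\rho_t(B_r)\inf_{B_r}w_t\le\eta\inf_{B_r}w_t\int\frac{\min\{|x|,|x-m_t|\}}{1+|x|^2}\,d\rho_t .\qedhere
\]
\end{proof}

Let $\psi_b(y)=(1-|y|^2/b^2)_+^4$. This function is at most $1$, vanishes outside $B_b$, and is at least $1/4$ on $B_{b/2}$. The next lemma is a version of the mass estimate of \cite{FKR} in which the bump may move.

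\begin{lemma}\label{lem:bump}
Let $\xi$ be a Lipschitz path on a time interval on which $|m|,|\xi|,|\dot\xi|\le K$. Suppose that $\dot\xi_t=0$ for almost every $t$ with $|\xi_t-m_t|<2b$. Then
\[
\frac d{dt}\E\psi_b(X_t-\xi_t)\ge-C\,\E\psi_b(X_t-\xi_t),\qquad C=C(d,\kappa,K,b).
\]
\end{lemma}

\begin{proof}
Fix $x\in B_b(\xi_t)$, and put $e=|x-m_t|\le2K+b$ and $g=1-|x-\xi_t|^2/b^2$. If $\dot\xi_t\neq0$, then $e\ge b$. The drift $\beta=-\lambda(x-m_t)-\dot\xi_t$ thus satisfies $|\beta|\le K'e$ with $K'=\lambda+K/b$. By Young's inequality, $|\beta\cdot\nabla g^4|\le6e^2g^2|\nabla g|^2+K'^2g^4$. Since $|\nabla g|^2=4(1-g)/b^2$ and $\Delta g=-2d/b^2$,
\[
e^2\Delta g^4+\beta\cdot\nabla g^4\ge\frac{e^2g^2}{b^2}\big(24-(24+8d)g\big)-K'^2g^4\ge-Cg^4 .
\]
In the last step we used $24-(24+8d)g\ge-(24+8d)^2g^2/96$.
\end{proof}

\begin{lemma}\label{lem:hold}
Given $0<2r\le\vr$ and $\mu,T>0$, there are $\eta,c>0$ with the following property. If $\rho_{\tau}(B_{r/2})\ge\mu$ and $w_t\in\W(r,\vr,\eta)$ on $[\tau,\tau+T]$, then $|m_t|\le\vr$ and $\rho_t(B_r)\ge c$ on this interval.
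\end{lemma}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{lem:bump} for $b=r$ and $K=\vr$. Put $c=\mu e^{-CT}/8$ and $\eta=\vr c/2$. As long as $\E\psi_r(X_t)\ge c$, Lemma~\ref{lem:laplace} forces $|m_t|<\vr$. Lemma~\ref{lem:bump} with $\xi=0$ then gives $\E\psi_r(X_t)\ge2c$. By continuity, this persists on the whole interval.
\end{proof}

The following lemma is a quantitative counterpart of the positivity results in \cite{FS,Sun}. Its constant is uniform over all bounded paths $m$.

\begin{lemma}\label{lem:spread}
Given $\Gamma\ge2$ and $\delta,r\in(0,1]$, there is a $\mu>0$ with the following property. If $\rho_\tau(B_{\Gamma/2})\ge1/2$, $S(\tau)\ge\delta$, and $|m_t|\le\Gamma$ on $[\tau,\tau+1]$, then $\rho_{\tau+1}(B_r)\ge\mu$.
\end{lemma}

\begin{proof}
Put $b=\min\{\delta,r\}/32$. Covering $B_{\Gamma/2}$ by small balls, we find $x_1\in B_{\Gamma/2}$ with $\rho_\tau(B_{b/2}(x_1))\ge c$. The integrand of $F_\tau(x_1)\ge\delta$ is at most $\Gamma$. It is at most $\delta/2$ outside $\{|x-x_1|\ge\delta/2,\ |x|\le C\}$. This set therefore has mass at least $\delta/(2\Gamma)$, and it contains a point $x_2$ with $\rho_\tau(B_{b/2}(x_2))\ge c$. Relabel the two points so that $|x_1|\le|x_2|$, and write $x_1=|x_1|e$ with $|e|=1$.

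Let $P_1$ be the segment from $x_1$ to $0$. Let $P_2$ go radially outward from $x_2$ to radius $|x_2|+1$, then along a great circle to $-(|x_2|+1)e$, and then radially inward to $-re/2$. For $y\in P_1$ and $y'$ on the first piece of $P_2$,
\[
|y'-x_2|+|x_1-y|\le|y'|-|y|\le|y'-y|,
\]
so $|y'-y|\ge|x_1-x_2|/2\ge\delta/4$. The other two pieces are at distance at least $1$ and $r/2$ from $P_1$. Hence $\operatorname{dist}(P_1,P_2)\ge4b$, and $m_t$ cannot obstruct both paths at once.

More precisely, there are $i\in\{1,2\}$ and a set $I\subset[\tau,\tau+1]$ of measure at least $1/2$ on which $\operatorname{dist}(m_t,P_i)\ge2b$. Let $\xi$ traverse $P_i$ at constant speed during $I$ and rest at all other times. Lemma~\ref{lem:bump} gives $\E\psi_b(X_{\tau+1}-\xi_{\tau+1})\ge c$, and $B_b(\xi_{\tau+1})\subset B_r$.
\end{proof}

\subsection{Instability of premature consensus}

We first construct a gauge that is a strict subsolution everywhere except on a prescribed ball.

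\begin{lemma}\label{lem:barrier}
For every open ball $U$ there are a gauge $\Phi$ and a constant $C$ such that $L_0\Phi\ge(1-\kappa)\Phi-C\mathbf 1_U$ on $\R^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Shrinking $U$, we may assume that $0\notin\overline U$. Let $\mathcal G$ be the convex cone of nonnegative $\psi\in C_c^2(\R^d\setminus\{0\})$ with $(L_0-1)\psi\ge0$ outside $U$. Let $O$ be the union of $U$ and of all the sets $\{(L_0-1)\psi>0\}$ with $\psi\in\mathcal G$. The set $O$ is open. Taking finite sums, we find for each compact $K\subset O$ a $\psi_K\in\mathcal G$ with $(L_0-1)\psi_K\ge1$ on $K\setminus U$.

Let $x\in O$ and $r=|x|/2$, and let $K\subset O\cap B_r(x)$ be a small closed ball centered at $x$. Put $g(y)=1-|y-x|^2/r^2$. On $B_r(x)\setminus K$, both $|y|$ and $|\nabla g|$ are bounded below. There, for large $n$,
\[
(L_0-1)g^n=n(n-1)g^{n-2}|y|^2|\nabla g|^2+ng^{n-1}L_0g-g^n\ge g^{n-2}(cn^2-Cn)>0 .
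\]
So for large $k$ the function $g_+^n+k\psi_K$ lies in $\mathcal G$, and it shows that $B_r(x)\subset O$. Thus $O$ is also closed in the connected set $\R^d\setminus\{0\}$, and $O=\R^d\setminus\{0\}$.

Now take a gauge $\Phi_0$ equal to $|y|$ for $|y|\le1$ and to $1/|y|$ for $|y|\ge2$. Since $L_0|y|=(1-\kappa)|y|$ and $L_0|y|^{-1}=(1+\kappa)|y|^{-1}$, it satisfies $L_0\Phi_0\ge(1-\kappa)\Phi_0$ outside $K=\{1\le|y|\le2\}$. For large $k$, the gauge $\Phi=\Phi_0+k\psi_K$ has the required property.
\end{proof}

We now fix $q\in(0,\kappa)$ and three pairs of radii. Put $D=4^{1/q}$ and $r_1=2(D+2)$, and choose $\vr_2\in(0,1]$ with $H_0\vr_2^q\le2^{-q-1}$. Given $\theta,\theta'\in(0,1/2]$, set
\begin{equation}\label{eq:radii}
\Gamma=\vr_1=r_1/\theta,\qquad r_2=\theta\vr_2,\qquad\vr_3=r_2/8,\qquad r_3=\theta'\vr_3 .
\end{equation}
Until the end of Proposition~\ref{prop:round}, constants depend only on $d,\kappa,q,\theta$ and $\theta'$.

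The next lemma is the heart of the proof. While the swarm is concentrated away from the minimizer, its spread grows exponentially, and its total displacement is bounded by its final spread.

\begin{lemma}\label{lem:core}
There are $\delta_1\in(0,\vr_3]$ and $\eta_1,\gamma_1,C>0$ with the following property. Let $2\vr_3\le|z|\le D+1$, and suppose that on $[t_0,\tau]$
\[
|m_t|\le\Gamma,\qquad\E\min\{|X_t-z|,1\}\le\delta_1,\qquad w_t\in\W(r_3,\vr_3,\eta_1).
\]
If $|v-z|\le\delta_1$, then the anticipating center with $\zeta_\tau=v$ satisfies
\[
|\zeta_{t_0}-v|\le CF_\tau(v),\qquad F_{t_0}(\zeta_{t_0})\le Ce^{-\gamma_1(\tau-t_0)}F_\tau(v).
\]
\end{lemma}

\begin{proof}
Fix a finite family of balls such that, for every $|z|\le D+1$, some member $U$ lies in $B_{r_3/2}(-z)$. Let $\Phi$ be the gauge given by Lemma~\ref{lem:barrier} for this $U$. Since the family is finite, the constants below are uniform in $z$, and there is a common $b\le r_3$ with $\Phi=|y|$ on $B_b$. Put $h(t)=\E\Phi(Y_t)$.

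Consider times at which $|\zeta_t-z|\le b/2$. At such times $\Prob(|Y_t|\ge b)\le2\delta_1/b$, and $Y_t\in U$ implies $X_t\in B_{r_3}$. For small $\delta_1$, inequality \eqref{eq:gauge} and Lemma~\ref{lem:barrier} therefore give
\[
h'\ge c\,(h+|u|)-C\rho_t(B_{r_3}),
\]
with $c$ and $C$ independent of $\delta_1$ and $\eta_1$. If $|m_t|\ge\vr_3$, then by Lemma~\ref{lem:laplace} and \eqref{eq:compare},
\[
\rho_t(B_{r_3})\le C\eta_1F_t(m_t)\le C\eta_1\big(F_t(\zeta_t)+|u|\big)\le C\eta_1(h+|u|).
\]
If $|m_t|<\vr_3$, then $|u|\ge\vr_3/2$, and
\[
\rho_t(B_{r_3})\le\Prob(|X_t-z|\ge\vr_3)\le\delta_1/\vr_3\le C\delta_1|u| .
\]
In both cases, for small $\delta_1$ and $\eta_1$,
\begin{equation}\label{eq:growth}
h'\ge\gamma_1(h+|u|).
\end{equation}

Let $t'\ge t_0$ be the smallest time such that $|\zeta_t-z|\le b/2$ on $[t',\tau]$. Since $|\dot\zeta|=\nu|u|$, integrating \eqref{eq:growth} gives
\[
|\zeta_{t'}-v|\le\frac{\nu}{\gamma_1}h(\tau)\le CF_\tau(v)\le C\big(F_\tau(z)+\delta_1\big)\le C\delta_1 .
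\]
For small $\delta_1$ this implies $|\zeta_{t'}-z|<b/2$, so $t'=t_0$. This proves the first estimate. The second follows from \eqref{eq:growth} and \eqref{eq:compare}.
\end{proof}

\subsection{Concentration estimate}

\begin{proposition}\label{prop:round}
There are $\eta,c,C>0$ with the following property. Suppose that $\|X_{t_0}\|_q\le1$, that $S(t_0)>0$, and that
\begin{equation}\label{eq:P}
w_t\in\W(r_i,\vr_i,\eta)\qquad\text{for }i=1,2,3\text{ and all }t\ge t_0 .
\end{equation}
Then there is a finite time $t_1\ge t_0+1$ such that
\begin{enumerate}
\item[(i)] $\|X_{t_1}\|_q\le1/2$;
\item[(ii)] $|m_t|\le\Gamma$, $\|X_t\|_q\le C$ and $\rho_t(B_{r_1})\ge c$ on $[t_0,t_1]$;
\item[(iii)] $S(t_1)>0$ and $t_1-t_0\le C+\gamma_1^{-1}\log\big(S(t_1)/S(t_0)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $H=1+H_0\Gamma^q$. By \eqref{eq:confine}, $\E|X_t|^q\le H$ as long as $|m|\le\Gamma$ on $[t_0,t)$. Markov's inequality gives $\rho_{t_0}(B_D)\ge3/4$. A threshold $\delta>0$ will be fixed in Step~4, independently of $\eta$. We then take $\eta\le\min\{\eta_1,1/2\}$ small enough for the uses of Lemma~\ref{lem:hold} in Steps~1 and~2.

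\textbf{\emph{Step 1: mass near the minimizer gives contraction.}} Fix $T\ge1$ with $e^{-\gamma_0T}H\le2^{-q-1}$. Suppose that $\E|X_{t'}|^q\le H$ and $\rho_{t'}(B_{r_2/2})\ge\mu$ at some time $t'\ge t_0$, where $\mu>0$ is a constant. By Lemma~\ref{lem:hold}, $|m_t|\le\vr_2$ and $\rho_t(B_{r_2})\ge c$ on $[t',t'+T]$. By \eqref{eq:confine} and the choice of $\vr_2$, (i) holds with $t_1=t'+T$.

\textbf{\emph{Step 2: a spread-out swarm.}} Suppose that for some $\tau\ge t_0$,
\begin{equation}\label{eq:ready}
|m|\le\Gamma\text{ on }[t_0,\tau),\qquad\rho_\tau(B_{r_1/2})\ge1/2,\qquad S(\tau)\ge\delta .
\end{equation}
By Lemma~\ref{lem:hold}, $|m_t|\le\Gamma$ and $\rho_t(B_{r_1})\ge c$ on $[\tau,\tau+1]$. Lemma~\ref{lem:spread} then gives $\rho_{\tau+1}(B_{r_2/2})\ge\mu$, so Step~1 applies with $t'=\tau+1$. If $S(t_0)\ge\delta$, then \eqref{eq:ready} holds with $\tau=t_0$.

\textbf{\emph{Step 3: a concentrated swarm.}} Suppose now that $S(t_0)<\delta$. Choose $|z|\le\Gamma$ with $F_{t_0}(z)=S(t_0)$, and put $G(t)=\E\min\{|X_t-z|,1\}$. Whenever $\E|X_t|^q\le H$, we have
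\[
G(t)\le\omega(F_t(z)),\qquad\text{where }\omega(s)=\inf_{L>0}\big((1+L^2)s+HL^{-q}\big).
\]
The function $\omega$ is nondecreasing and $\omega(0+)=0$. Fix $\delta_2>0$ with $\omega(\delta_2)\le\delta_1$ and $4(1+r_1^2)\delta_2\le\delta_1$. We will have $\delta<\delta_2$. Then $G(t_0)\le\delta_1\le1/16$, so $B_1(z)$ meets $B_D$, and $|z|\le D+1$.

If $|z|<2\vr_3=r_2/4$, then $\rho_{t_0}(B_{r_2/2})\ge1-4\delta_1/r_2\ge1/2$, and Step~1 applies with $t'=t_0$. So assume that $|z|\ge2\vr_3$, and let
\[
\tau=\inf\{t\ge t_0:F_t(z)\ge\delta_2\}.
\]
As long as $G\le1/4$, we have $\rho_t(B_{r_1/2})\ge3/4$. Hence $|m_t|\le\Gamma$ by Lemma~\ref{lem:laplace}, and so $\E|X_t|^q\le H$. For $t\le\tau$ this improves the bound on $G$ to $G(t)\le\omega(\delta_2)\le\delta_1$. By continuity, all these estimates hold up to time $\tau$.

Thus Lemma~\ref{lem:core} applies on $[t_0,t]$ for every finite $t\le\tau$. With $v=z$ it gives $S(t_0)\le Ce^{-\gamma_1(t-t_0)}$. Therefore $\tau$ is finite, and
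\begin{equation}\label{eq:exit}
\tau-t_0\le C+\gamma_1^{-1}\log\big(1/S(t_0)\big).
\end{equation}

\textbf{\emph{Step 4: at time $\tau$ the swarm is spread out.}} We must exclude that the swarm has merely drifted away from $z$. Whenever $\rho_t(B_{r_1})\ge1/2$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
|v-v'|\le2(1+r_1^2)\big(F_t(v)+F_t(v')\big)\qquad\text{for all }v,v'.
\end{equation}
Choose $|v|\le\Gamma$ with $F_\tau(v)=S(\tau)\le F_\tau(z)=\delta_2$. By \eqref{eq:triangle}, $|v-z|\le\delta_1$. Lemma~\ref{lem:core} yields $|\zeta_{t_0}-v|+F_{t_0}(\zeta_{t_0})\le CS(\tau)$. Applying \eqref{eq:triangle} at time $t_0$ to $z$ and $\zeta_{t_0}$, we obtain $|z-v|\le C(\delta+S(\tau))$. Hence
\[
\delta_2=F_\tau(z)\le S(\tau)+|z-v|\le C_*\big(\delta+S(\tau)\big),
\]
with $C_*\ge1$ independent of $\delta$ and $\eta$. We fix $\delta=\delta_2/(2C_*)$. Then $S(\tau)\ge\delta$, so \eqref{eq:ready} holds and Step~2 applies.

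\textbf{\emph{Step 5: conclusion.}} In every case we have found $t_1$ satisfying (i), and (ii) was checked along the way. If Step~4 was not needed, then $t_1-t_0\le T+1$, and $S(t_1)\ge cS(t_0)$ by \eqref{eq:decay}. Otherwise $t_1=\tau+T+1$, and $S(t_1)\ge c\delta$ by \eqref{eq:decay}. Together with \eqref{eq:exit}, this proves (iii).
\end{proof}

\subsection{Convergence to the global minimizer}

It remains to verify \eqref{eq:P} on each scale.

\begin{lemma}\label{lem:f}
For every $s>0$ there are $\theta(s)\in(0,1/2]$ and $c(s)>0$ such that
\[
f(x)-f(x')\ge c(s)|x|^p\qquad\text{whenever }|x|\ge s\text{ and }|x'|\le\theta(s)|x| .
\]
If $M=0$, both constants can be chosen to depend only on $a,A$ and $p$.
\end{lemma}

\begin{proof}
By Assumption~\ref{ass}, $a_s=\inf_{|x|\ge s}f(x)/|x|^p$ is positive. Choose $r>0$ with $f\le a_ss^p/2$ on $B_r$, and put $A_r=\sup_{|x|\ge r}f(x)/|x|^p<\infty$. If $A_r\theta^p\le a_s/2$, then $f(x')\le a_s|x|^p/2\le f(x)/2$ for all $x$ and $x'$ as in the statement. If $M=0$, it suffices that $A\theta^p\le a/2$.
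\end{proof}

Given $\ve'>0$, choose first $\theta=\theta(\vr_2\ve')$ and then $\theta'=\theta(\vr_3\ve')$ in \eqref{eq:radii}. If $R\ge\ve'$, $|x|\ge\vr_i$ and $|x'|\le r_i$ for some $i\in\{1,2,3\}$, then Lemma~\ref{lem:f} gives $f(Rx)-f(Rx')\ge cR^p|x|^p$. Choose $K\ge1$ such that $cK|x|^p\ge\log((1+|x|^2)/\eta)$ for all $|x|\ge\vr_3$. Then
\begin{equation}\label{eq:scale}
e^{-\alpha f(R\,\cdot)}\in\W(r_i,\vr_i,\eta)\quad\text{for }i=1,2,3,\qquad\text{whenever }R\ge\ve'\text{ and }\alpha R^p\ge K .
\end{equation}
If $M=0$, none of these constants depends on $\ve'$, and \eqref{eq:scale} holds for all $R>0$ with $\alpha R^p\ge K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ve'=\theta(\ve)\ve/r_1$, and let $\alpha_0\ge K/\ve'^p$. Choose $t_0$ with $\alpha(t)\ge\alpha_0$ for $t\ge t_0$. The law $\rho_{t_0}$ is not a Dirac mass by \eqref{eq:decay}, and it has a finite $q$-th moment by \eqref{eq:confine}. Put $R_0=\max\{\|X_{t_0}\|_q,\ve'\}$ and $R_{n+1}=\max\{R_n/2,\ve'\}$.

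By \eqref{eq:scale}, we can apply Proposition~\ref{prop:round} successively to the processes $X/R_n$. This yields times $t_n\to\infty$ such that $\|X_{t_n}\|_q\le R_n$ and $\rho_t(B_{r_1R_n})\ge c$ on $[t_n,t_{n+1}]$. Since $R_n=\ve'$ for large $n$,
\[
\rho_t\big(B_{\theta(\ve)\ve}\big)\ge c\qquad\text{for all large }t,
\]
where $c$ depends neither on $\alpha$ nor on the solution. By Lemma~\ref{lem:f}, we may increase $\alpha_0$ so that $w_t\in\W(\theta(\ve)\ve,\ve,c\ve/2)$ for $t\ge t_0$. Lemma~\ref{lem:laplace} then gives $|m_t|<\ve$ for all large $t$, and \eqref{eq:confine} gives $\limsup_t\|X_t\|_q\le H_0^{1/q}\ve$. Replacing $\ve$ by $\ve/(1+H_0^{1/q})$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\ve(t)=(K/\alpha(t))^{1/p}$, $t_0=0$ and $R_0=K^{1/p}R\ge\ve(0)$. Given $t_n$ and $R_n$, let $t_{n+1}$ be the time obtained by applying Proposition~\ref{prop:round} to $X/R_n$ at time $t_n$, and put
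\[
R_{n+1}=\max\{R_n/2,\ve(t_{n+1})\}\in[R_n/2,R_n].
\]
Since $\alpha$ is nondecreasing, \eqref{eq:scale} holds for $R_n$ at all times $t\ge t_n$. Since $t_k\ge k$, we have $R_n\le\max\{2^{-n/2}R_0,\ve(n/2)\}$. By (ii), $|m_t|+\|X_t\|_q\le CR_n$ on $[t_n,t_{n+1}]$.

Let $S_n$ be the spread of $X_{t_n}/R_n$. Multiplying $x$ and $v$ by $k$ or by $1/k$, with $k\ge1$, reduces $|x-v|/(1+|x|^2)$ by at most the factor $k$. The spread of $X_{t_{n+1}}/R_n$ is therefore at most $2S_{n+1}$. Also, $s_0\le2\E\big[|Z-v|/(1+|Z|^2)\big]$ for every $v$, so $S_0\ge s_0/(2K^{1/p})$. Summing (iii), the logarithms telescope, and
\[
t_n\le Cn+\gamma_1^{-1}\log(S_n/S_0)\le Cn+C\log(2/s_0).
\]
If the constant in $t_*$ is large enough, then $t_*+t\in[t_n,t_{n+1}]$ implies $n\ge t/C$. The claim follows from the bound on $R_n$.
\end{proof}

\section{Other Noise Regimes and the Microscopic Model}\label{sec:sharp}

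\subsection{Weak noise}

For $\kappa>1$, a range that contains the classical regime $2\lambda>d\sigma^2$, every Dirac mass is stable. No choice of $\alpha$ can then work for all initial data.

\begin{theorem}\label{thm:trap}
Let $1<q<\min\{\kappa,2\}$, let $f$ be locally Lipschitz, and let $\alpha$ be constant. For every $z\in\R^d$ there is a $C$ such that, for all small $\delta>0$, $\|X_0-z\|_q\le\delta$ implies
\[
|m_t-z|+\|X_t-z\|_q\le C\delta\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Here we center at the mean. Put $E_t=\E X_t$, $Y=X-E$ and $u=m-E$, so that
\[
\dot E=\lambda u,\qquad dY=-\lambda Y\,dt+\sqrt2\,|Y-u|\,dW .
\]
The weight $w=e^{-\alpha f}$ is bounded and locally Lipschitz. For $|E-z|\le1$ we thus have $|w(E+y)-w(E)|\le C|y|^{q-1}$ for all $y$. Since $\E Y=0$, it follows that when $\|Y\|_q$ is small,
\[
|u|=\frac{\big|\E[Y(w(X)-w(E))]\big|}{\E w(X)}\le C_1\E|Y|^q .
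\]
Put $\ell_t=2\delta e^{-\gamma_0t/(2q)}$ and $J(t)=\ell_t^{-q}\,\E(\ell_t^2+|Y_t|^2)^{q/2}$. Then $J(0)\le2$. While $|u|\le\ell$, inequality \eqref{eq:V} gives $J'\le-\gamma_0J/2+C$. Hence $J\le K$, with $K$ independent of $\delta$, and $|E_t-z|\le\delta+\lambda\int_0^\infty\ell_s\,ds\le C\delta$.

Conversely, while $J\le K+1$ and $|E-z|\le1$, we have $|u|\le C_1(K+1)\ell^q\le\ell$ for small $\delta$, because $q>1$. By continuity of $J$ and $E$, all these bounds hold for every $t$.
\end{proof}

\subsection{Strong noise}

The next result uses nothing about $m$ except that it is deterministic and locally bounded.

\begin{theorem}\label{thm:disperse}
If $\max\{\kappa,0\}<q\le2$ and $\E|X_0|^q<\infty$, then
\[
\inf_v\E|X_t-v|^q\ge e^{\sigma^2q(q-\kappa)t/2}\inf_v\E|X_0-v|^q .
\]
If $\kappa<0$ and $\rho_0$ has a bounded density, then there is a $C_0=C_0(\rho_0,\kappa)$ such that
\[
\sup_v\rho_t(B_r(v))\le C_0\,r^{|\kappa|/2}e^{-\sigma^2\kappa^2t/8}\qquad\text{for all }r,t>0 .
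\]
\end{theorem}

\begin{proof}
Use the center \eqref{eq:center} for the exponent $q$, with $\zeta_t=v$, and put $h(s)=\E|Y_s|^q$. In the first case, Lemma~\ref{lem:key} and dominated convergence as $\ell\to0$ give $h'\ge q(q-\kappa)h$, which is the claim.

In the second case take $q=\kappa/2\in(2-d,0)$. Then $h(0)\le C_0:=\sup_{v'}\E|X_0-v'|^q<\infty$. Lemma~\ref{lem:key} gives $\A Q^{q/2}\le-\frac{\kappa^2}4|y|^2Q^{q/2-1}$. By monotone convergence $h$ is nonincreasing, so $Y_s\ne0$ almost surely, and $h'\le-\kappa^2h/4$. Finally, $\rho_t(B_r(v))\le r^{|q|}h(t)$.
\end{proof}

\begin{remark}
For $\kappa\le0$ and non-Dirac data, no moment of positive order stays bounded, so the conclusion of Theorem~\ref{thm:main} fails. Inside the window, Theorem~\ref{thm:disperse} shows that the moments of order $q>\kappa$ diverge. The range of $q$ in Theorem~\ref{thm:main} therefore cannot be extended beyond $\kappa$, and the convergence cannot be seen in the variance.
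\end{remark}

\subsection{The particle system}

Suppose that $f$ satisfies \eqref{eq:lip}, that $\alpha$ is constant, and that $\rho_0$ has finite moments of all orders. Start \eqref{eq:particle} from independent samples of $\rho_0$, and let $X$ solve \eqref{eq:mf} with $X_0=X^1_0$ and $W=W^1$. By \cite[Theorem~2.6]{GHV}, for every $t$ there is a $C_t$, independent of $N$, with $\E|X^1_t-X_t|^2\le C_t/N$. Since $q<1$,
\[
\E|X^1_t-x_*|^q\le\E|X_t-x_*|^q+(C_t/N)^{q/2},
\]
and Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Under these assumptions, let \eqref{eq:window} hold, let $0<q<\kappa$, and let $\alpha\ge\alpha_0$ as in Theorem~\ref{thm:main}. If $\rho_0$ is not a Dirac mass, then
\[
\limsup_{t\to\infty}\,\limsup_{N\to\infty}\|X^1_t-x_*\|_q\le\ve .
\]
\end{corollary}

\begin{remark}
Several questions are not answered here. The corollary lets $N\to\infty$ first, and we prove nothing about $t\to\infty$ at fixed $N$. We do not treat the endpoint $\kappa=1$, and we do not track the dependence of the constants on $d$. At fixed $\alpha$ we show that the swarm stays near $x_*$, but we do not claim that it comes to rest at a single point.
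\end{remark}

\end{document}
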